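\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ra}{\rightarrow}
\newcommand{\nra}{\nrightarrow}

\begin{document}

\title{A short proof of the octagonal theorem of sixty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized octagonal numbers are the values of $P_8(x)=3x^2-2x$ at the integers. Ju and Oh proved that a sum $a_1P_8(x_1)+\cdots+a_kP_8(x_k)$ represents every positive integer as soon as it represents $1,2,3,4,6,7,9,12,13,14,18$ and $60$. We give a short proof of this theorem which uses no computer and assumes only the classical theorems on $x^2+y^2+z^2$ and $x^2+y^2+3z^2$. It includes the universality of all forty universal quaternary sums, among them the five conjectured by Sun.
\end{abstract}

\maketitle

\section{Introduction}

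By Lagrange's theorem, the form $x^2+y^2+z^2+t^2$ takes every non-negative integer as a value. Ramanujan and Dickson \cite{D2} found all diagonal quaternary forms with this property. For positive definite forms of any rank with integral matrix, the $15$-theorem of Conway and Schneeberger reduces the property to the representation of nine integers (see \cite{B}). Bosma and Kane \cite{BK} obtained a criterion of the same kind for sums of triangular numbers.

The \emph{generalized octagonal numbers} are the integers $P_8(x)=3x^2-2x$ with $x\in\mathbb Z$, namely
$$
0,\ 1,\ 5,\ 8,\ 16,\ 21,\ 33,\ 40,\ \dots.
$$
Given positive integers $a_1,\dots,a_k$, put
$$
\Phi_{a_1,\dots,a_k}=a_1P_8(x_1)+\cdots+a_kP_8(x_k).
$$
Such a sum $\Phi$ \emph{represents} $n$, in symbols $n\ra\Phi$, if it takes the value $n$ on $\mathbb Z^k$. It is \emph{universal} if it represents every $n\ge0$. Sun \cite{S} showed that at most $40$ quaternary sums are universal, proved that $35$ of them are, and conjectured the same for
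\begin{equation}\label{five}
\Phi_{1,1,3,3},\quad \Phi_{1,1,3,6},\quad \Phi_{1,2,3,6},\quad \Phi_{1,2,3,7},\quad \Phi_{1,2,3,9}.
\end{equation}
Ju and Oh \cite{JO} proved this conjecture, and went on to prove the \emph{theorem of sixty} stated in the abstract. Their proof rests on Sun's $35$ cases, which involve computer verifications, and on a study of eight more quaternary sums and eight quinary ones, with direct verifications in ranges as long as $n\le292$.

The purpose of this note is to prove all of this by a shorter route. The usual escalation leads to $44$ quaternary sums, and we show that each of them misses at most one positive integer. A single descent handles $39$ of them (Theorem \ref{main1}). The other five are the sums $\Phi_{1,1,3,d}$ (Theorem \ref{main2}). In particular, $\Phi_{1,1,3,7}$ misses only $14$. This fact is not in \cite{JO}, and it removes the need for quinary sums. No result of \cite{S} or \cite{JO} is assumed, and every numerical verification is written out.

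Several ingredients come from earlier work. Lemma \ref{reflect} unifies a lemma of Jones \cite{J} on $x^2+2y^2$ with its analogues for $x^2+5y^2$ and $x^2+y^2+z^2$ in \cite[Lemmas 4.2 and 2.2]{S}. For three squares, its proof amounts to the identity of R\'ealis used by Sun. Trying $1,2,4$ for the fourth variable is also Sun's idea \cite[Section 4]{S}. The removal of factors $4$, and representations without an odd common divisor, are used in \cite[Section 4]{JO2}. Parts of Lemma \ref{ternary} occur in \cite{S} and \cite[Section 3]{JK}. The argument for its part (iii), and that for the case $d=3$ of Theorem \ref{main2}, are adapted from \cite[Lemma 3.5 and Theorem 2.1]{JO}. Merging two coefficients into their sum, as in the case $d=7$, is a device used in \cite{JK}. The escalation in Section 3 is that of \cite{S} and \cite{JO}.

We denote the form $a_1x_1^2+\cdots+a_kx_k^2$ by $\langle a_1,\dots,a_k\rangle$, and we put
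$$
E=\{4^i(8j+7): i,j\ge0\},\qquad \lambda E=\{\lambda m:m\in E\}.
$$
An elementary congruence argument shows that no element of $E$ is a sum of three squares. We quote only the following two classical theorems (see \cite{Di} and \cite{D1}).
\begin{itemize}
\item[(A)] Every positive integer not congruent to $0$, $4$ or $7$ modulo $8$ equals $x^2+y^2+z^2$ for some integers with $\gcd(x,y,z)=1$.
\item[(B)] Every positive integer prime to $3$ is represented by $\langle1,1,3\rangle$.
\end{itemize}

\section{Quaternary sums of generalized octagonal numbers}

Let $\Phi=\Phi_{a_1,\dots,a_k}$ and $s=a_1+\cdots+a_k$. Since $3P_8(x)+1=(3x-1)^2$, we have
$$
n\ra\Phi\iff 3n+s=a_1x_1^2+\cdots+a_kx_k^2\ \text{ for some integers $x_i$ prime to $3$}.
$$
We use this equivalence without further comment. Doubling every $x_i$ gives
\begin{equation}\label{double}
n\ra\Phi\ \Longrightarrow\ 4n+s\ra\Phi .
\end{equation}
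The first lemma shows that, for small $s$, the condition $3\nmid x_i$ can almost always be arranged.

\begin{lem}\label{reflect}
Let $a_1,\dots,a_k$ be positive integers prime to $3$ with sum $s\le8$. Suppose that $M=\sum a_ix_i^2\equiv s\pmod3$, where at most one of the integers $x_i$ is zero. Then $M=\sum a_iy_i^2$ for some integers $y_i$ all prime to $3$.
\end{lem}

\begin{proof}
We may assume that $I=\{i:3\mid x_i\}$ is not empty. The sum $\sigma=\sum_{i\in I}a_i$ is congruent to $s-M$ modulo $3$, so $\sigma=3$ or $6$. Hence $I$ has at least two elements, and the $x_i$ with $i\in I$ are not all zero. Let $3^r$, with $r\ge1$, be the highest power of $3$ dividing all of them.

Changing the sign of $x_j$ changes $S=\sum_{i\in I}a_ix_i$ by $2a_jx_j$, so we may assume that $3^{r+1}\nmid S$. Then $h=2S/\sigma$ is an integer exactly divisible by $3^{r-1}$, and
$$
\sum_{i\in I}a_i(x_i-h)^2=\sum_{i\in I}a_ix_i^2-2hS+h^2\sigma=\sum_{i\in I}a_ix_i^2 .
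$$
Each $x_i-h$ with $i\in I$ is exactly divisible by $3^{r-1}$. After $r$ such steps, all coordinates are prime to $3$.
\end{proof}

Call a representation by a quadratic form \emph{odd-primitive} if no odd prime divides all of its coordinates. We record some standard consequences of (A).

\begin{lem}\label{forms}
Let $M$ be a positive integer.
\begin{enumerate}
\item[(i)] If $M\notin E$, then $M$ has odd-primitive representations by $\langle1,1,1\rangle$ and by $\langle1,2,2\rangle$.
\item[(ii)] If $M\notin 2E$, then $M$ has odd-primitive representations by $\langle1,1,2\rangle$ and by $\langle1,2,4\rangle$.
\item[(iii)] If $M\not\equiv0,3,4\pmod8$, then $M$ is represented by $\langle1,1,5\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Removing the factors $4$ from $M$ and applying (A), we obtain an odd-primitive representation $M=x^2+y^2+z^2$. We may assume that $y\equiv z\pmod 2$, and then $M=x^2+2(\frac{y+z}2)^2+2(\frac{y-z}2)^2$. Neither this substitution nor those in (ii) can create an odd common divisor.

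(ii) As $2M\notin E$, part (i) gives $2M=(2x)^2+2y^2+2z^2$, that is, $M=y^2+z^2+2x^2$. If $M$ is odd, then $y$ or $z$ is even, which gives a representation by $\langle1,2,4\rangle$. If $M$ is even, then $M/2=u^2+2v^2+2w^2$ by (i), and $M=(2v)^2+2u^2+4w^2$.

(iii) By (A), $5M=x^2+y^2+z^2$. The squares modulo $5$ are $0$ and $\pm1$, so we may assume that $5\mid z$ and $x\equiv2y\pmod5$. Then $M=(\frac{x-2y}5)^2+(\frac{2x+y}5)^2+5(\frac z5)^2$.
\end{proof}

We attach integers $\lambda$ and $\tau$ to five triples as in Table \ref{tab}. Its last column is explained after the next lemma.

\begin{table}[ht]
\caption{Five ternary sums}\label{tab}
\begin{tabular}{c|c|c|l}
$(a,b,c)$&$\lambda$&$\tau$&possible exceptions below $5\tau$\\ \hline
$(1,1,1)$&$1$&$4$&$4,\ 12,\ 19$\\
$(1,2,2)$&$1$&$6$&$6,\ 14,\ 22,\ 29$\\
$(1,1,2)$&$2$&$14$&$14,\ 30,\ 46,\ 60,\ 62$\\
$(1,2,4)$&$2$&$13$&$13,\ 29,\ 45,\ 59,\ 61$\\
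$(1,2,3)$&$6$&$9$&$9,\ 12,\ 28,\ 44$
\end{tabular}
\end{table}

\begin{lem}\label{ternary}
Let $n$ be a non-negative integer.
\begin{enumerate}
\item[(i)] For the first four triples in Table \ref{tab}, $n\ra\Phi_{a,b,c}$ if $3n+a+b+c\notin\lambda E$.
\item[(ii)] If $3n+6\notin6E$ and $n\not\equiv3\pmod6$, then $n\ra\Phi_{1,2,3}$.
\item[(iii)] If $n\equiv0,1\pmod4$, then $n\ra\Phi_{1,1,3}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{forms}, $M=3n+a+b+c$ has an odd-primitive representation by $\langle a,b,c\rangle$. Lemma \ref{reflect} applies unless two coordinates vanish, in which case $M$ is a power of $2$. This is impossible for $(1,1,1)$. For $(1,2,2)$, $(1,1,2)$ and $(1,2,4)$ it means that $M$ is $8\cdot4^j$, $4\cdot4^j$ and $16\cdot4^j$, respectively, with $j\ge0$. We then use the vectors $2^j(2,1,1)$, $2^j(1,1,1)$ and $2^j(2,2,1)$.

(ii) Since $n+2\notin2E$, there is an odd-primitive representation $n+2=z^2+u^2+2v^2$. We first arrange that $3\nmid z$ and $(u,v)\ne(0,0)$. Up to interchanging $z$ and $u$, this can fail in only two ways. Either $3$ divides both $z$ and $u$, and then $3\nmid v$ and $3\mid n$; or $u=v=0$, and then $n+2$ is a power of $2$. In both cases $n$ is even, so $z\equiv u\pmod2$, and we replace $(z,u,v)$ by
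$$
\Big(\frac{z+u}2+v,\ \frac{z+u}2-v,\ \frac{z-u}2\Big).
$$
This is a representation of $n+2$ whose first two coordinates are prime to $3$. Now
$$
3n+6=(u+2v)^2+2(u-v)^2+3z^2 .
$$
The first two terms add up to a positive multiple of $3$, and we apply Lemma \ref{reflect} to them.

(iii) By (B), $3n+5=x^2+y^2+3z^2$, and necessarily $3\nmid xy$. Since $3n+5\equiv0,1\pmod4$, one of $x$ and $y$, say $y$, has the parity of $z$. If $3\mid z$, replace $(y,z)$ by $(\frac{y+3z}2,\frac{y-z}2)$. This preserves $y^2+3z^2$ and makes both coordinates prime to $3$.
\end{proof}

Every $n$ with $0\le n<5\tau$ and $n\nra\Phi_{a,b,c}$ appears in the last column of Table \ref{tab}. This is read off from Lemma \ref{ternary}, because the elements of $E$ below $112$ are $28$, $60$, $92$ and those of the form $8j+7$. For the last row we also note that $\Phi_{1,2,3}$ represents
$$
3,\quad 15=3\cdot5,\quad 21,\quad 27=1+2\cdot1+3\cdot8,\quad 33,\quad 39=5+2\cdot5+3\cdot8 .
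$$

\begin{thm}\label{main1}
Let $(a,b,c)$ be a triple in Table \ref{tab} and let $c\le d\le\tau$. Then $\Phi_{a,b,c,d}$ represents every non-negative integer, except possibly $60$ for $\Phi_{1,1,2,14}$ and $12$ for $\Phi_{1,2,3,3}$.
\end{thm}

\begin{proof}
Put $\Phi=\Phi_{a,b,c,d}$ and $s=a+b+c+d$, and suppose that $n$ is the least counterexample for $\Phi$. Since $0$, $1$ and $5$ are values of $P_8$,
\begin{equation}\label{three}
\text{none of $n$, $n-d$, $n-5d$ is represented by $\Phi_{a,b,c}$.}
\end{equation}

Suppose that $n<5d$. Then $n$ is listed in Table \ref{tab}, so $n\ge\tau\ge d$, and $n-d$ is listed in the same row. The only pairs in one row that differ by at most $\tau$ are $(46,60)$, $(9,12)$, $(60,62)$ and $(59,61)$. The first two give the stated exceptions, and the last two violate $n<5d$. Hence $n\ge5d>s$.

Put $N=3n+s$. If $4\mid N$, then $n=4m+s$ with $0\le m<n$, and $m\nra\Phi$ by \eqref{double}. By minimality $m$ is one of the stated exceptions, so $n=258$ for $\Phi_{1,1,2,14}$, or $n=57$ for $\Phi_{1,2,3,3}$. But $258=1+1+2\cdot16+14\cdot16$ and $57=33+3\cdot8$. Hence $4\nmid N$.

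Assume first that $(a,b,c)\ne(1,2,3)$ or that $n-d$ is even. By \eqref{three} and Lemma \ref{ternary}, both $N-4d$ and $N-16d$ lie in $\lambda E$. An element of $\lambda E$ that is not divisible by $4$ is congruent to $7\lambda$ modulo $8\lambda$, so $8\lambda\mid12d$. Thus $2\mid d$ if $\lambda=1$, and $4\mid d$ if $\lambda=2$ or $6$. Accordingly $N-d=(N-4d)+3d$ is odd or twice an odd number. It too lies in $\lambda E$, by \eqref{three} and Lemma \ref{ternary}; note that for $(1,2,3)$ we now know $n$ to be even. Therefore
$$
N-d\equiv7\lambda\equiv N-4d\pmod{8\lambda}.
$$
This gives $8\mid d$ if $\lambda=1$ and $16\mid d$ otherwise, contrary to $d\le\tau$.

It remains to consider $(a,b,c)=(1,2,3)$ with $n-d$ odd. Here \eqref{three} and Lemma \ref{ternary}(ii) force $n-d\equiv n-5d\equiv3\pmod6$. Hence $d=3e$ and $n=3m$, where $e\in\{1,2,3\}$, $m\ge5e$ and $m-e$ is odd. If $e=2$, then $m$ is odd, and $m\ra\Phi_{1,1,2}$ by Lemma \ref{ternary}. Otherwise $m$ is even and $m\ge6$. By the same lemma, whichever of $m$ and $m-6$ is congruent to $2$ modulo $4$ is represented by $\Phi_{1,1,1}$, and the other by $\Phi_{1,1,3}$. So in all cases
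$$
m=P_8(x)+P_8(z)+eP_8(t)+6v^2
$$
for some integers $x,z,t$ and some $v\in\{0,1\}$. Multiplying by $3$, we obtain
$$
n=P_8(x+2v)+2P_8(x-v)+3P_8(z)+dP_8(t),
$$
a contradiction.
\end{proof}

\begin{thm}\label{main2}
Let $3\le d\le7$. Then $\Phi_{1,1,3,d}$ represents every non-negative integer, except possibly $18$ for $d=4$ and $14$ for $d=7$.
\end{thm}

\begin{proof}
The sum $\Phi_{1,1,3}$ represents $2$, $3$ and every non-negative integer congruent to $0$ or $1$ modulo $4$. So we need only consider $n\ge6$ such that both $n$ and $n-d$ are congruent to $2$ or $3$ modulo $4$. For $d=6$ there is no such $n$.

\smallskip
\emph{The case $d=3$.} Here $n\equiv2\pmod4$. Subtracting $0$, $2$ or $10$ from $n$ leaves a multiple $6k\ge0$ of $6$, so $3n+8=2r^2+6(3k+1)$ with $r\in\{1,2,4\}$. By (B), $3k+1=u^2+v^2+3w^2$, and exactly one of $u$ and $v$ is divisible by $3$. Hence
$$
3n+8=(r+3w)^2+(r-3w)^2+3(u+v)^2+3(u-v)^2
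$$
is a representation with all coordinates prime to $3$.

\smallskip
\emph{The case $d=4$.} Let $m\ge0$ be even with $3m+6\notin E$. By Lemma \ref{ternary}(i), $3m+6$ is a sum of three squares prime to $3$. One of them is even, so $m\ra\Phi_{1,1,4}$. It therefore suffices to find such an $m$ among $n$, $n-3\cdot1$ and $n-3\cdot8$.

If $n\equiv3\pmod4$, take $m=n-3$. If $n\equiv2\pmod4$, write $3n+6=4K$, and take $m=n$ if $K\notin E$. Otherwise $K$ is a multiple of $3$ in $E$, so either $K=15$ and $n=18$, or $K\ge39$. In the latter case take $m=n-24$. Then $3m+6=4(K-18)$, and $K-18\notin E$ because all elements of $E$ are congruent to $0$ or $3$ modulo $4$.

\smallskip
\emph{The case $d=5$.} Here $n\equiv3\pmod4$. As $7=1+1+5\cdot1$, we may assume that $n\ne7$. Then one of $n-3\cdot1$ and $n-3\cdot5$ is a multiple $m\ge0$ of $8$. By Lemma \ref{forms}(iii), $3m+7=x^2+y^2+5t^2$. Reduction modulo $8$ shows that at most one of $x,y,t$ is zero, so $m\ra\Phi_{1,1,5}$ by Lemma \ref{reflect}.

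\smallskip
\emph{The case $d=7$.} Here $n\equiv2\pmod4$, so $M=(3n+12)/2$ is an odd multiple of $3$. Put $k=1$ if $M\equiv3\pmod8$, that is, if $n\equiv14\pmod{16}$, and put $k=0$ otherwise. Since $n=14$ is excluded and
$$
30=1+5+3\cdot8,\qquad46=1+21+3\cdot8,\qquad62=5+33+3\cdot8,
$$
we may assume that $M>105k$. By Lemma \ref{forms}(iii),
$$
M-105k=u^2+v^2+5w^2 .
$$
Reduction modulo $3$ shows that $3\mid uv$, say $3\mid v$. If $u=w=0$, interchange $u$ and $v$. Now $3\mid v$ and $u^2+5w^2$ is a positive multiple of $3$. By Lemma \ref{reflect} and a change of sign, we may assume that $3\nmid u$ and $w\equiv1\pmod3$. Then
$$
3n+12=(u+v)^2+(u-v)^2+3(w+7k)^2+7(w-3k)^2
$$
is a representation with all coordinates prime to $3$.
\end{proof}

Theorems \ref{main1} and \ref{main2} cover $39+5=44$ quaternary sums and show that $40$ of them are universal, including the five in \eqref{five}.

\section{The theorem of sixty}

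\begin{thm}[Ju and Oh]\label{sixty}
For positive integers $a_1,\dots,a_k$, the sum $\Phi_{a_1,\dots,a_k}$ is universal exactly when it represents each of
$$
1,\ 2,\ 3,\ 4,\ 6,\ 7,\ 9,\ 12,\ 13,\ 14,\ 18,\ 60 .
$$
\end{thm}

We first collect the integers that are missed along the way. Extend Table \ref{tab} by putting $\tau=7$ for the triple $(1,1,3)$.

\begin{lem}\label{missed}
We have $2\nra\Phi_1$, $3\nra\Phi_{1,1}$ and $4\nra\Phi_{1,2}$, and $\tau\nra\Phi_{a,b,c}$ for each of the six triples. Moreover,
$$
12\nra\Phi_{1,2,3,3},\quad14\nra\Phi_{1,1,3,7},\quad18\nra\Phi_{1,1,3,4},\quad60\nra\Phi_{1,1,2,14}.
$$
\end{lem}

\begin{proof}
The values of $P_8$ up to $18$ are $0,1,5,8,16$. Hence $\Phi_1$ misses $2$,
$$
\Phi_{1,1}\text{ misses }3,4,7,11,12,14,15,18,\qquad \Phi_{1,2}\text{ misses }4,6,9,12,13 .
$$
For the sums below, subtracting the possible contributions of the variables after the second leaves only integers from these lists:
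$$
\begin{array}{ll@{\qquad}ll}
\Phi_{1,1,1}:&4-\{0,1\},&\Phi_{1,2,2}:&6-\{0,2\},\\
\Phi_{1,1,2}:&14-\{0,2,10\},&\Phi_{1,2,3}:&9-\{0,3\},\\
\Phi_{1,1,3}:&7-\{0,3\},&\Phi_{1,2,4}:&13-\{0,4\},\\
\Phi_{1,1,3,4}:&18-\{0,3,4,7,15\},&\Phi_{1,2,3,3}:&12-\{0,3,6\},\\
\Phi_{1,1,3,7}:&14-\{0,3,7,10\}.&&
\end{array}
$$
Finally, if $60\ra\Phi_{1,1,2,14}$, then $\Phi_{1,1,2}$ represents $60$ or $46$, so $x^2+y^2+2z^2$ takes the value $184$ or $142$. Then $(x+y)^2+(x-y)^2+(2z)^2$ equals $16\cdot23$ or $4\cdot71$. This is impossible, since both numbers lie in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sixty}]
Necessity is clear. Suppose that $\Phi=\Phi_{a_1,\dots,a_k}$ represents the twelve integers, and order the coefficients increasingly. The values of $P_8$ are non-negative integers. So if $\Phi$ represents an integer $t$ that $\Phi_{a_1,\dots,a_j}$ misses, then $k>j$ and $a_{j+1}\le t$.

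Since $1\ra\Phi$, we have $a_1=1$. Lemma \ref{missed} then shows in turn that $a_2\le2$, that $(a_1,a_2,a_3)$ is one of the six triples, and that $a_3\le a_4\le\tau$. By Theorems \ref{main1} and \ref{main2}, $\Phi_{a_1,a_2,a_3,a_4}$ represents every non-negative integer outside $\{12,14,18,60\}$, and hence so does $\Phi$. These four integers are represented by $\Phi$ by hypothesis.
\end{proof}

The same escalation, together with the last assertion of Lemma \ref{missed}, shows that the $40$ sums found in Section 2 are the only universal quaternary sums, up to the order of the coefficients.

\end{document}
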